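\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Real zeros for the counting statistics of the Lieb--Liniger gas}
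\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of particles in an interval, in the ground state of the
Lieb--Liniger Bose gas, is shown to be distributed as a sum of independent
Bernoulli variables, for every particle number and every repulsive coupling.
A logarithmic lower bound for its variance is also proved, and central and
local limit theorems follow. The proofs use an integral operator which
commutes with the Hamiltonian and is the transfer operator of a
ferromagnetic height model.

For the XXZ chain the same method gives a zero-free sector, independent of
the length and the magnetisation, throughout the range $-1<\Delta<1$. This
includes the values at which the six-vertex model lacks the FKG property.
\end{abstract}

\section{Introduction}
The Lieb--Liniger gas \cite{LL} consists of $N$ bosons on a circle
$\T=\R/L\Z$ which repel each other on contact. Its Hamiltonian is
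\begin{equation}\label{eq:H}
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
 +2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
defined through its quadratic form on the Sobolev space $H^1(\T^N)$. The
lowest eigenvalue $E_0$ is simple, and the normalised eigenfunction $\psi$ is
symmetric, rotation invariant, and can be taken non-negative. We write $\Prob$
and $\E$ for probability and expectation under the density $\psi^2$, and
$\rho=N/L$ for the mean density.

We study the number $N_I$ of particles in an arc $I\subset\T$. Its generating
polynomial $\E z^{N_I}$ is known as the full counting statistics. At both ends
of the range of $c$ this polynomial has only real zeros, for different
reasons. At $c=0$ the particles are independent. At $c=\infty$ they have the
law of free fermions \cite{Gir}, and the polynomial is the Fredholm
determinant of a self-adjoint operator \cite[Theorem 7]{HKPV}. For
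$0<c<\infty$ neither structure is available, and the Bethe ansatz presents
$\psi$ as a sum of $N!$ oscillating terms.

Abanov and Ivanov \cite{AI} proved that the zeros are real for charge
transport by non-interacting fermions, and gave examples in which interactions
move them into the complex plane. Non-real zeros have since been proposed as a
signature of interaction \cite{KFB}. This raises the question of what happens
in the basic interacting fluids in one dimension. Our principal result answers
it for the Bose gas, in a form that allows several arcs at once.

\begin{theorem}\label{thm:main}
Let $N\geq1$, $L>0$ and $c>0$. If $g\colon\T\to\C$ is a step function and
the total variation of $\Im g$ around the circle is less than $2\pi$, then
\begin{equation}\label{eq:main}
\E\exp\bigg(\sum_{j=1}^N g(x_j)\bigg)\neq0 .
\end{equation}
\end{theorem}

There is no condition on $\Re g$.

\begin{corollary}\label{cor:main}
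For every arc $I$ of length $0<|I|<L$ there are $p_1,\ldots,p_N\in(0,1)$ with
\begin{equation}\label{eq:fact}
\E z^{N_I}=\prod_{i=1}^N(1-p_i+p_iz).
\end{equation}
Thus $N_I$ has the law of a sum of $N$ independent Bernoulli variables.
\end{corollary}

The zeros of \eqref{eq:fact} show that the constant $2\pi$ in Theorem
\ref{thm:main} cannot be increased. The $k$th factorial cumulant of $N_I$,
which is the integral over $I^k$ of the truncated $k$-point function, equals
$(-1)^{k-1}(k-1)!\sum_ip_i^k$, so these integrals alternate in sign. Also, by
Hoeffding's comparison theorem \cite{Hoe}, the expectation of any convex
function of $N_I$ is at most its value in the ideal gas.

A sum of Bernoulli variables is nearly Gaussian as soon as its variance is
large. Luttinger liquid theory \cite{Hal} predicts that the variance grows
like $\log(\rho|I|)$, and we prove a lower bound of this order.

\begin{theorem}\label{thm:clt}
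There is an absolute constant $C$ such that, for all $N$, $L$, $c$ and
$0<|I|\leq L/2$, the variance $\sigma^2=\Var N_I$ satisfies
\begin{equation}\label{eq:var}
\sigma^2\geq\frac{\log(\rho|I|)-C}{C(1+c/\rho)} .
\end{equation}
Moreover, the distribution function of $(N_I-\rho|I|)/\sigma$ differs from
the standard normal one by at most $C/\sigma$, and
\begin{equation}\label{eq:local}
\sup_{k\in\Z}\bigg|\sigma\,\Prob(N_I=k)-\frac1{\sqrt{2\pi}}
\exp\bigg(-\frac{(k-\rho|I|)^2}{2\sigma^2}\bigg)\bigg|\leq\frac C\sigma .
\end{equation}
\end{theorem}

The lattice counterpart of \eqref{eq:H} is the XXZ chain on a ring of
$L\geq3$ sites,
\begin{equation}\label{eq:xxz}
H_\Delta=-\frac12\sum_{x=1}^L\big(\sigma^1_x\sigma^1_{x+1}
+\sigma^2_x\sigma^2_{x+1}+\Delta\,\sigma^3_x\sigma^3_{x+1}\big),
\end{equation}
where the $\sigma^\alpha_x$ are Pauli matrices. The occupation numbers are
$n_x=(1+\sigma^3_x)/2$.

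\begin{theorem}\label{thm:xxz}
Let $\Delta=\cos\gamma$ with $0<\gamma<\pi$, and put
$R=\max\{1,\lceil\pi/\gamma\rceil-2\}$. In the ground state of
\eqref{eq:xxz} with any fixed number of particles,
\begin{equation}\label{eq:xxzmain}
\E\exp\bigg(\sum_{x}g(x)n_x\bigg)\neq0\qquad\text{if}\qquad
\sum_{x\in\Z/L\Z}|\Im g(x+1)-\Im g(x)|<\frac{2\pi}R .
\end{equation}
In particular $\E z^{N_I}\neq0$ for every interval $I$ and all $z\neq0$ with
$|\arg z|<\pi/R$.
\end{theorem}

The main interest of Theorem \ref{thm:xxz} lies in the range $1/2<\Delta<1$,
where the height function of the associated six-vertex model does not have the
FKG property (see the discussion in \cite{DKMO}). In this range $R\geq2$, and
we have not been able to prove that the zeros are real. The sector suffices
for a normal approximation: by \cite[Theorem 1.4]{MS}, if a probability
generating polynomial has no zeros with $|\arg z|<\delta$, then the
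standardised law is within Kolmogorov distance $\mathrm O(1/(\delta\sigma))$
of the normal law.

Earlier work on the counting statistics of the Bose gas has treated short
intervals \cite{BPC} and weak coupling \cite{AG}. For spin chains there are
numerical and field-theoretic studies \cite{CEG,SP}, and formul\ae\ for long
intervals in the gapped phase \cite{CCDM}. We know of no earlier theorem
locating the zeros for the Bose gas with $0<c<\infty$.

The closest rigorous result concerns the $\beta$-ensembles of Random Matrix
Theory. Forrester and Lebowitz \cite{FL} used real zeros to prove local limit
theorems at $\beta=2$. Nikeghbali \cite{Nik} has recently proved, for all
$\beta>0$, that the zeros are real for the number of eigenvalues in a
half-line, and for the number of points of $\mathrm{Sine}_\beta$ in an
interval. There the density is a product of pair factors, which $\psi^2$ is
not. For the six-vertex model, a central limit theorem for square ice was
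obtained by Wu \cite{Wu}. Convergence to the Gaussian free field at zero slope
is proved for $-1\leq\Delta\leq-1/2$ in \cite{DKLM}, and is announced for
$-1\leq\Delta<1$ in \cite{OA}. These are asymptotic statements, and do not
concern zeros at finite size.

In Section \ref{sec:net} we give an elementary criterion for the partition
function of a ferromagnetic height model to be non-zero. It does not apply to
the usual imaginary-time evolution of the Bose gas. The key step, taken in
Section \ref{sec:Q}, is to replace that evolution by another one with the same
ground state. Theorem \ref{thm:main} is then proved in Section \ref{sec:main},
and Theorem \ref{thm:clt} in Section \ref{sec:var}. The spin chain is treated
in Section \ref{sec:xxz}.

\section{Height models with complex weights}\label{sec:net}

\subsection{Networks}
Fix integers $d,R\geq1$. We call $F\colon\Z^2\to[0,\infty)$ \emph{admissible}
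if
\begin{enumerate}
\item $F(a+d,k+d)=F(a,k)$;
\item $F(a,k)F(a',l)\geq F(a,l)F(a',k)$ whenever $a\leq a'$ and $k\leq l$;
\item the support of each row and each column of $F$ has diameter at most
$dR$.
\end{enumerate}
A \emph{network} is a finite graph whose vertices are each declared
\emph{free} or \emph{pinned}, with a pinned vertex in every component. Each
edge $e=(u,v)$ carries an admissible function $F_e$. Each vertex carries a
function $g_v\colon\Z\to\C$ such that $\Im g_v$ is non-decreasing and
$g_v(k+d)=g_v(k)+\zeta_v$ for a constant $\zeta_v$. We put
$\Theta=\sum_v\Im\zeta_v$.

For an assignment $\eta$ of integers to the pinned vertices, let
\begin{equation}\label{eq:Z}
Z(\eta)=\sum_{h}\prod_{e=(u,v)}F_e(h_u,h_v)\prod_v\rme^{g_v(h_v)},
\end{equation}
where $h$ runs over the integer-valued extensions of $\eta$ to all vertices.
Only finitely many terms are non-zero. We call $\eta$ \emph{feasible} if at
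least one is.

\subsection{Monotonicity of the argument}

\begin{lemma}\label{lem:sector}
Let $w_k\neq0$ be finitely many complex numbers whose arguments are
non-decreasing in $k$ and lie in an interval of length less than $\pi$. Let
$\lambda_k$ and $\lambda'_k$ be non-negative sequences, neither identically
zero, with $\lambda_k\lambda'_l\geq\lambda_l\lambda'_k$ for $k<l$. Then, with
arguments taken in that interval,
$\arg\sum\lambda_kw_k\leq\arg\sum\lambda'_kw_k$.
\end{lemma}
\begin{proof}
Both sums are non-zero and lie in the sector spanned by the $w_k$, and
\[
\Im\Big(\sum_k\lambda_k\overline{w_k}\sum_l\lambda'_lw_l\Big)
=\sum_{k<l}(\lambda_k\lambda'_l-\lambda_l\lambda'_k)\Im(\overline{w_k}w_l)
\geq0.\qedhere
\]
\end{proof}

The next proof removes one vertex at a time while controlling ratios of
partition functions, in the manner of Heilmann and Lieb \cite{HL} and
Chudnovsky and Seymour \cite{CS}.

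\begin{proposition}\label{prop:net}
If $R\Theta<\pi$, then $Z(\eta)\neq0$ for every feasible $\eta$.
\end{proposition}
\begin{proof}
Replace each $g_v$ by $\Re g_v+\rmi\tau\Im g_v$, where $0\leq\tau\leq1$. If
$Z(\eta)$ is non-zero for all $\tau$, it has a unique argument $A(\eta)$ which
is continuous in $\tau$ and vanishes at $\tau=0$. Adding $d$ to every height
shows that
\begin{equation}\label{eq:shift}
A(\eta+d)=A(\eta)+\tau\Theta .
\end{equation}
We prove, by induction on the number of free vertices, that $Z(\eta)\neq0$ for
all $\tau$, and that
\begin{equation}\label{eq:mono}
A(\eta)\leq A(\eta')\qquad\text{for all feasible }\eta\leq\eta' .
\end{equation}
This is clear if there are no free vertices.

Split each pinned vertex $v$ into one copy for each incident edge, carrying
the function $0$, and one isolated copy carrying $g_v$. Allowing the copies
different values only makes the assertion more general. Isolated pinned
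vertices, and edges joining two pinned vertices, contribute a factor whose
argument is non-decreasing in $\eta$, and deleting them does not increase
$\Theta$. So we may suppose that every pinned vertex is a leaf, attached to a
free vertex and carrying the function $0$.

Choose a pinned vertex $u$, with neighbour $v$ and edge function $F$. Write
$\eta=(a,\xi)$, where $a=\eta_u$. Deleting $u$ and pinning $v$ gives a network
to which the inductive hypothesis applies. Let $Y(k,\xi)$ be its partition
function, with argument $\alpha(k,\xi)$. Then
\begin{equation}\label{eq:rec}
Z(a,\xi)=\sum_{k\in J(a,\xi)}F(a,k)Y(k,\xi),
\end{equation}
where $J(a,\xi)$ is the set of $k$ for which $F(a,k)>0$ and $(k,\xi)$ is
feasible. If $k\leq l$ both lie in $J(a,\xi)$, then
$(k,\xi)\leq(l,\xi)\leq(k,\xi)+dR$. So \eqref{eq:shift} and \eqref{eq:mono}
for the smaller network give
\[
0\leq\alpha(l,\xi)-\alpha(k,\xi)\leq R\Theta<\pi .
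\]
Hence $Z(a,\xi)\neq0$. It has exactly one argument lying between the extreme
values of $\alpha$ in \eqref{eq:rec}, and this choice is continuous in $\tau$
and vanishes at $\tau=0$. Therefore
\begin{equation}\label{eq:between}
\alpha(\min J(a,\xi),\xi)\leq A(a,\xi)\leq\alpha(\max J(a,\xi),\xi).
\end{equation}

We prove \eqref{eq:mono} by a second induction, on the number of coordinates
in which $\eta$ and $\eta'$ differ. Choose $u$ so that $\eta=(a,\xi)$ and
$\eta'=(a',\xi')$ with $a<a'$. If $\max J(a,\xi)\leq\min J(a',\xi')$, then
\eqref{eq:mono} follows from \eqref{eq:between} and the monotonicity of
$\alpha$.

Otherwise there are $k\in J(a,\xi)$ and $l\in J(a',\xi')$ with $l<k$. By
property 2,
\begin{equation}\label{eq:up}
l<k,\quad F(a,k)>0,\quad F(a',l)>0\qquad\Longrightarrow\qquad F(a',k)>0.
\end{equation}
So $(a',\xi)$ is feasible and $J_0=J(a,\xi)\cap J(a',\xi)$ is non-empty. Put
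\[
Z_0=\sum_{k\in J_0}F(a,k)Y(k,\xi),
\]
and let $A_0$ be its argument in the range spanned by the $\alpha(k,\xi)$ with
$k\in J_0$. By \eqref{eq:up} the indicator of $J_0$ is non-decreasing on
$J(a,\xi)$, so Lemma \ref{lem:sector} on this index set gives
$A(a,\xi)\leq A_0$. Lemma \ref{lem:sector} on the index set $J(a',\xi)$, with
the weights $F(a,\cdot)$ and $F(a',\cdot)$, gives $A_0\leq A(a',\xi)$.
Finally, $A(a',\xi)\leq A(a',\xi')$ by the second induction.
\end{proof}

\subsection{Sources of both signs}
Proposition \ref{prop:net} will allow one source with negative imaginary part,
placed at a pinned vertex. The following lemma removes this restriction.

\begin{lemma}\label{lem:tube}
Let $X_1,\ldots,X_q$ be bounded real random variables, $q\geq2$, and consider
$G(\zeta)=\E\exp(\sum_i\zeta_iX_i)$ on the hyperplane $\sum_i\zeta_i=0$ of
$\C^q$. Suppose that, for each $i$, $G$ has no zeros in
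\begin{equation}\label{eq:Omega}
\Omega_i=\{\zeta:\ \Im\zeta_j>0\text{ for all }j\neq i,\ \ \Im\zeta_i>-\pi\}.
\end{equation}
Then $G(\zeta)\neq0$ whenever $\sum_i|\Im\zeta_i|<2\pi$.
\end{lemma}
\begin{proof}
If $\Im\zeta$ lies in a sufficiently small ball about $0$, then $\Re G>0$. The
set $\Omega_i$ is the tube over the open simplex with vertices $0$ and
$\pi(e_j-e_i)$, $j\neq i$. The union of the ball and these simplices is open
and connected, and $1/G$ is holomorphic on the tube over it.

By Bochner's tube theorem \cite[Theorem 2.5.10]{Hor}, $1/G$ extends
holomorphically to the tube over the convex hull of this union. Its product
with $G$ is still $1$, so $G$ has no zeros there. The convex hull is open, and
its closure contains all the points $\pi(e_j-e_i)$. These are the vertices of
the polytope $\{\sum\theta_i=0,\ \sum|\theta_i|\leq2\pi\}$, so the hull
contains the interior of that polytope.
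\end{proof}

\section{A commuting integral operator}\label{sec:Q}

\subsection{The kernel}
For $\bx\in\T^N$ and $0\leq s\leq L$, let $h_\bx(s)$ be the number of the
$x_j$ in $(0,s]$. Define
\begin{equation}\label{eq:Q}
Q(\bx,\by)=\sum_{r\in\Z}K_r(\bx,\by),\qquad
K_r=\exp\bigg(-\frac c2\int_0^Lm(s)^2\,\rmd s\bigg),\qquad
m=h_\bx-h_\by+r .
\end{equation}
The sum is over all integer-valued functions $m$ on the circle which step up
at the $x_i$ and down at the $y_j$. So $Q$ does not depend on the choice of
origin. It is positive, Lipschitz, and symmetric in $\bx$ and $\by$. It is
smooth up to the boundary of each cell cut out by the hyperplanes on which two
of the $2N$ coordinates coincide. We also write $Q$ for the integral operator
on $L^2(\T^N)$ with this kernel.

On the line, the integral in \eqref{eq:Q} would be the energy of a
one-dimensional two-component Coulomb gas \cite{Len},
\[
\sum_{i,j}|x_i-y_j|-\sum_{i<j}|x_i-x_j|-\sum_{i<j}|y_i-y_j| ,
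\]
and the kernel would be a short-range limit of the kernel function of the
hyperbolic Calogero--Moser system \cite{HR}. Commuting integral operators of
this kind go back to Pasquier and Gaudin \cite{PG}. We verify the commutation
on the circle directly.

\subsection{Commutation with the Hamiltonian}
Let $\mathcal E$ be the bilinear form of $H$. For distinct points, let $\mu_i$
be the mean of the two one-sided limits of $m$ at $x_i$, and let $\nu_j$ be
the corresponding mean at $y_j$. These are half-integers, which depend on $r$.

\begin{proposition}\label{prop:comm}
For real Lipschitz functions $\phi$ and $\chi$ on $\T^N$,
\begin{equation}\label{eq:HQ}
\mathcal E(Q\chi,\phi)=\iint\phi(\bx)\chi(\by)
\bigg(c\sum_{i,j}\delta(x_i-y_j)\,Q-c^2\sum_{r}\sum_i\mu_i^2K_r\bigg)
\rmd\bx\,\rmd\by .
\end{equation}
Moreover, $\mathcal E(Q\chi,\phi)=\mathcal E(\chi,Q\phi)$ for all
$\phi,\chi\in H^1(\T^N)$.
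\end{proposition}
\begin{proof}
We apply Green's formula in $\bx$ on each cell. Moving $x_i$ to the right
replaces the value $\mu_i+\frac12$ of $m$ by $\mu_i-\frac12$ on the interval
swept out. So inside a cell
\begin{equation}\label{eq:grad}
\frac{\partial K_r}{\partial x_i}=c\mu_iK_r,
\end{equation}
with $\mu_i$ locally constant. This gives the second term of \eqref{eq:HQ}.

Near a generic point of the hyperplane $x_i=x_j$, on the side $x_i>x_j$, we
have $\mu_i-\mu_j=1$. Hence $Q$ is $\exp(c|x_i-x_j|/2)$ times a smooth
function. The Laplacian of $Q$ then has the singular part
$2c\,\delta(x_i-x_j)Q$, which cancels the interaction in \eqref{eq:H}.

Near a generic point of $x_i=y_j$, let $m_0$ be the value of $m$ on both sides
of the pair. The pair changes $\int m^2$ by $|x_i-y_j|+2m_0(y_j-x_i)$. Hence
\begin{equation}\label{eq:kink}
Q=\exp(-c|x_i-y_j|/2)\times(\text{a smooth positive function}),
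\end{equation}
which gives the first term of \eqref{eq:HQ}. The hyperplanes $y_i=y_j$ do not
contribute.

Since $m$ is periodic, it crosses each half-integer upwards as often as
downwards. Therefore
\begin{equation}\label{eq:cross}
\sum_i\mu_i^2=\sum_j\nu_j^2 ,
\end{equation}
and the bracket in \eqref{eq:HQ} is symmetric under $\bx\leftrightarrow\by$.
This proves the last assertion for Lipschitz functions. It extends to $H^1$ by
density, because a Lipschitz kernel maps $L^2$ boundedly into $H^1$.
\end{proof}

\begin{corollary}\label{cor:PF}
We have $Q\psi=\Lambda\psi$ for some $\Lambda>0$, so $\psi$ is positive and
Lipschitz. For every bounded measurable function $f$ on $\T^N$,
\begin{equation}\label{eq:limit}
\E f=\lim_{M\to\infty}
\frac{\int f\,(Q^M1)^2\,\rmd\bx}{\int(Q^M1)^2\,\rmd\bx}.
\end{equation}
\end{corollary}
\begin{proof}
For $\phi\in H^1$ we have
$\mathcal E(Q\psi,\phi)=\mathcal E(\psi,Q\phi)=E_0\langle Q\psi,\phi\rangle$.
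As $E_0$ is simple, $Q\psi$ is a multiple of $\psi$.

The operator $Q$ is compact and self-adjoint, with a strictly positive kernel.
By the Perron--Frobenius--Jentzsch theorem, its non-negative eigenfunction
belongs to a simple eigenvalue which exceeds all the others in modulus. So
$\Lambda^{-M}Q^M1\to\langle1,\psi\rangle\psi$ in $L^2$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}
We may suppose that $g$ is not constant. Put the origin at a point of
continuity of $g$. Let the jumps be at $0<a_1<\cdots<a_q<L$, and put
$\zeta_i=g(a_i-)-g(a_i+)$. Then $\sum_i\zeta_i=0$, and almost surely
\[
\sum_jg(x_j)=Ng(0)+\sum_i\zeta_ih_\bx(a_i).
\]
By Lemma \ref{lem:tube} it suffices to show that $G(\zeta)=\E f_\zeta$, where
$f_\zeta=\exp\sum_i\zeta_ih_\bx(a_i)$, has no zeros in any $\Omega_{i_0}$. We
approximate the numerator of \eqref{eq:limit} by partition functions of
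networks with $d=R=1$.

Fix $M$, take a large integer $B$, and put $n=\lfloor2B/(cL)\rfloor$. The
network has heights $h_t(b)$ for $|t|\leq M$ and $0\leq b<B$, with the
convention $h_t(B)=h_t(0)+N$. It is built as follows.
\begin{enumerate}
\item Consecutive heights in a row are joined by an edge which enforces
$h_t(b)-h_t(b-1)\in\{0,1\}$. An increment $1$ represents a particle at $bL/B$.
\item The heights $h_t(b)$ and $h_{t+1}(b)$ are joined by a path of $2n$
edges. Of these, $n$ enforce an increment in $\{0,1\}$, and $n$ an increment
in $\{-1,0\}$.
\item With $b_i=\lfloor Ba_i/L\rfloor$, the height $h_0(b_{i_0})$ is pinned to
$0$. For $i\neq i_0$ the vertex $h_0(b_i)$ carries the function
$k\mapsto\zeta_ik$. All other vertices carry the function $0$.
\end{enumerate}
Every edge function is the indicator that a difference takes one of two
consecutive values, and so is admissible. For $\zeta\in\Omega_{i_0}$ we have
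$\Theta=-\Im\zeta_{i_0}<\pi$. By Proposition \ref{prop:net} the partition
function $Z_B(\zeta)$ is non-zero.

Summing over the interior of a path whose ends differ by $m$ gives
$\binom{2n}{n}w_n(m)$, where $w_n(m)=0$ for $|m|>n$ and otherwise
\begin{equation}\label{eq:binom}
w_n(m)=\prod_{j=1}^{|m|}\bigg(1-\frac{|m|}{n+j}\bigg)\leq\rme^{-m^2/(2n)}.
\end{equation}
For fixed $m$ we have $\log w_n(m)=-m^2/n+\mathrm O(n^{-2})$.

A height configuration amounts to $N$ particle positions in each row, together
with the $2M$ integers $r_t=h_t(0)-h_{t+1}(0)$. Since $B/n\to cL/2$, the
product of the $B$ factors $w_n$ between rows $t$ and $t+1$ is
$K_{r_t}(\bx^t,\bx^{t+1})(1+\mathrm o(1))$ for fixed $r_t$, uniformly in the
positions. The height differences between these rows are all within $N$ of
$r_t$. So by \eqref{eq:binom} the same product is at most
$\exp(-cL(|r_t|-N)_+^2/4)$, which is summable in $r_t$. The sums over positions
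are Riemann sums, and therefore
\[
\lim_{B\to\infty}\frac{Z_B(\zeta)}{Z_B(0)}
=\frac{\int f_\zeta\,(Q^M1)^2\,\rmd\bx}{\int(Q^M1)^2\,\rmd\bx}.
\]
By \eqref{eq:limit} the right-hand side tends to $G(\zeta)$ as $M\to\infty$.

All these functions are linear combinations of the same finitely many
exponentials in $\zeta$, so both limits are locally uniform. They all equal
$1$ at $\zeta=0$, so none vanishes identically on $\Omega_{i_0}$. Two
applications of Hurwitz's theorem show that $G$ has no zeros there.\qed

\subsection{Proof of Corollary \ref{cor:main}}
Take $g$ equal to $\log z$ on $I$ and to $0$ elsewhere. The total variation of
$\Im g$ is $2|\arg z|$, so all zeros of $\E z^{N_I}$ lie in $(-\infty,0]$.
Since $\psi>0$, each of the values $0,\ldots,N$ has positive probability. So
there are $N$ zeros $z_i$, all negative, and we put $p_i=1/(1-z_i)$.\qed

\section{Growth of the variance}\label{sec:var}
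We apply a Mermin--Wagner argument \cite{Mer} to the two-dimensional model
whose transfer operator is $Q$. In this section $C$ denotes an absolute
constant, which may change from line to line.

\subsection{Coincidences between neighbouring rows}
Give $(\bx,\by,r)$ the probability density
$\Lambda^{-1}\psi(\bx)K_r(\bx,\by)\psi(\by)$, with expectation $\E_2$. Both
$\bx$ and $\by$ then have density $\psi^2$, and the law of $(\bx,\by,m)$ is
rotation invariant. Put
\[
D=\frac1L\,\E_2\sum_{i,j}\delta(x_i-y_j).
\]

\begin{lemma}\label{lem:D}
We have $cD\leq\rho\kappa^2$, where $\kappa=C_1(\rho+c)$ and $C_1\geq2\pi$ is
an absolute constant.
\end{lemma}
\begin{proof}
Taking $\phi=\chi=\psi$ in \eqref{eq:HQ} gives
\begin{equation}\label{eq:D}
cDL=E_0+c^2\,\E_2\sum_i\mu_i^2 .
\end{equation}
A trial function which confines each particle to its own arc of length
$1/\rho$ shows that $E_0\leq\pi^2\rho^2N$.

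For the other term we use Gaussian domination, as in \cite{FSS}. For real
$a\in L^2(0,L)$ with mean $\bar a$, let
\[
\Phi(a)=\sum_r\rme^{-c\|a+r\|^2/2}
=\rme^{-c\|a-\bar a\|^2/2}\sum_r\rme^{-cL(\bar a+r)^2/2}.
\]
Both factors are positive definite functions of $a$, the second by Poisson
summation. Also $Q(\bx,\by)=\Phi(h_\bx-h_\by)$. Apply the Cauchy--Schwarz
inequality for $\Phi$ to the image of $\psi\,\rmd\bx$ under
$\bx\mapsto h_\bx$ and to its translate by a real function $\varphi$. This
gives
\[
\iint\Phi(h_\bx-h_\by-\varphi)\psi(\bx)\psi(\by)\,\rmd\bx\,\rmd\by\leq\Lambda,
\qquad\text{that is,}\qquad
\E_2\,\rme^{c\int m\varphi}\leq\rme^{c\|\varphi\|^2/2}.
\]
So the average $\bar m$ of $m$ over the arc $(0,1/\rho]$ satisfies
$\E_2\rme^{\lambda\bar m}\leq\rme^{\lambda^2\rho/(2c)}$ for all real
$\lambda$, and hence $\E_2\bar m^4\leq C(\rho/c)^2$.

Let $n$ and $n'$ be the numbers of points of $\bx$ and $\by$ in this arc. They
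are sums of independent Bernoulli variables with total mean $1$, so their
fourth moments are at most $C$. If $x_i$ lies in the arc, then
$|\mu_i|\leq|\bar m|+n+n'$. By rotation invariance and the Cauchy--Schwarz
inequality,
\[
\E_2\sum_i\mu_i^2\leq N\,\E_2\big[n(|\bar m|+n+n')^2\big]\leq CN(1+\rho/c).
\]
Substitution in \eqref{eq:D} completes the proof.
\end{proof}

\subsection{The structure factor}
For $k\in(2\pi/L)\Z$ let $\rho_k=\sum_j\rme^{\rmi kx_j}$.

\begin{proposition}\label{prop:S}
If $0<k\leq\kappa$, then $\E|\rho_k|^2\geq Nk/(4\kappa)$.
\end{proposition}
\begin{proof}
Let $M=\lceil\kappa/k\rceil$, and give $(\bx^{-M},\ldots,\bx^M)$ the density
\[
P=\Lambda^{-2M}\psi(\bx^{-M})\psi(\bx^M)\,\rme^{-W},\qquad
W=-\sum_{t=-M}^{M-1}\log Q(\bx^t,\bx^{t+1}).
\]
Each row has density $\psi^2$, and two consecutive rows are distributed as
$(\bx,\by)$ above. Define
\[
f_t(s)=\Big(1-\frac{|t|}M\Big)\sin ks,\qquad
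V=\sum_{t,j}f_t(x^t_j)\frac{\partial}{\partial x^t_j},\qquad
S=\dv V-VW .
\]
Since $f_{\pm M}=0$ we have $PS=\dv(PV)$. We integrate $S\dv(PV)$ by parts on
each cell, and then integrate by parts once more in the term containing the
first derivatives of $W$. The result is
\begin{equation}\label{eq:fisher}
\int PS^2=\int P\sum_{t,j}f_t'(x^t_j)^2+\int P\;\nabla^2W(V,V),
\end{equation}
where the Hessian $\nabla^2W$ includes its singular parts on the hyperplanes.

There are three contributions to the last integral. Inside a cell $Q$ is
locally a sum of exponentials of affine functions, so $W$ is concave and the
contribution is non-positive. The field $V$ is tangent to the hyperplanes
$x^t_i=x^t_j$, so these contribute nothing. By \eqref{eq:kink}, a hyperplane
$x^t_i=x^{t+1}_j$ contributes
$c\,\delta(x^t_i-x^{t+1}_j)(f_t-f_{t+1})^2$. Using rotation invariance and
Lemma \ref{lem:D},
\[
\int PS^2\leq\rho\sum_t\int_0^Lf_t'^2+cD\sum_t\int_0^L(f_t-f_{t+1})^2
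\leq\frac N2\Big(k^2M+\frac{2\kappa^2}M\Big)\leq2Nk\kappa .
\]

Now let $X=\sum_j\cos kx^0_j$. Then $\int PSX=-\int P\,VX=Nk/2$, and the
Cauchy--Schwarz inequality gives $\E X^2\geq Nk/(8\kappa)$. By rotation
invariance $\E|\rho_k|^2=2\E X^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
The $\rho_k$ are mutually orthogonal, again by rotation invariance. Put
$\theta=|I|/L\leq1/2$. Since $\kappa\geq2\pi N/L$, Proposition \ref{prop:S}
gives
\[
\sigma^2=\frac1{L^2}\sum_{k\neq0}\frac{4\sin^2(k|I|/2)}{k^2}\,\E|\rho_k|^2
\geq\frac{\rho}{2\pi\kappa}\sum_{r=1}^N\frac{1-\cos2\pi r\theta}{r}.
\]
We discard the terms with $r<1/\theta$. By partial summation the remaining sum
of $r^{-1}\cos2\pi r\theta$ is at most $\theta/\sin\pi\theta\leq1/2$. The
remaining sum of $1/r$ is at least $\log(N\theta)-C$. As $N\theta=\rho|I|$,
this proves \eqref{eq:var}.

The other two assertions hold, with an absolute constant, for every sum of
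independent Bernoulli variables with mean $\rho|I|$ and variance $\sigma^2$.
They are the Berry--Esseen inequality and Platonov's local limit theorem; see
\cite{Pit}. So they follow from Corollary \ref{cor:main}.\qed

\section{The XXZ chain}\label{sec:xxz}
For the spin chain the r\^ole of $Q$ is played by a transfer matrix with
auxiliary spin $R/2$ \cite{KR,KiR}. The point is that $R$ can be chosen to
make its weights ferromagnetic. The value in Theorem \ref{thm:xxz} satisfies
\begin{equation}\label{eq:R}
\gamma R<\pi\leq\gamma(R+2).
\end{equation}

\subsection{A log-concave transfer matrix}
Define $f\colon\Z\to[0,\infty)$ by $f(k)=0$ for $|k|>R$, and otherwise
\begin{equation}\label{eq:f}
f(k)=\begin{cases}
\cos(\gamma k/2),&k\equiv R\pmod 2,\\[2pt]
\sqrt{\cos^2(\gamma k/2)-\cos^2(\gamma(R+1)/2)},&k\not\equiv R\pmod2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:logc}
The sequence $f$ is positive for $|k|\leq R$, and is log-concave.
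\end{lemma}
\begin{proof}
Write $c_k=\cos(\gamma k/2)$. By \eqref{eq:R} we have $c_k>0$ for $|k|\leq R$,
and $|c_{R+1}|\leq\sin(\gamma/2)$. Also
$c_{k-1}c_{k+1}=c_k^2-\sin^2(\gamma/2)$. Let $|k|<R$. If $k\not\equiv R$, then
\[
f(k)^2=c_k^2-c_{R+1}^2\geq c_{k-1}c_{k+1}=f(k-1)f(k+1)>0 .
\]
If $k\equiv R$, then $f(k)^2=c_k^2\geq c_{k-1}c_{k+1}\geq f(k-1)f(k+1)$.
\end{proof}

On the space with orthonormal basis $e_m$, $m=-R/2,-R/2+1,\ldots,R/2$, define
$Se_m=me_m$ and $Xe_m=f(2m+1)e_{m+1}$. Consider the $2\times2$ matrices with
operator entries
\[
\mathsf L=\begin{pmatrix}\cos\gamma S&X^{\mathsf T}\\X&\cos\gamma S\end{pmatrix},
\qquad
\mathsf L'=\begin{pmatrix}-\sin\gamma S&0\\0&\sin\gamma S\end{pmatrix}.
\]
Let $\mathsf L_x$ act on the spin at $x$, and put
$T=\operatorname{Tr}(\mathsf L_1\cdots\mathsf L_L)$, the trace being over the
auxiliary space.

\begin{lemma}\label{lem:T}
The matrix $T$ commutes with $H_\Delta$.
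\end{lemma}
\begin{proof}
This is standard, and we recall the verification by Sutherland's method
\cite{Sut}. Up to a constant, $H_\Delta=-\sum_x\mathsf h_{x,x+1}$, where
$\mathsf h$ exchanges two opposite spins and multiplies two equal spins by
$\Delta$. One has
\[
[\mathsf h_{12},\mathsf L_1\mathsf L_2]
=\sin\gamma\,(\mathsf L_1\mathsf L_2'-\mathsf L_1'\mathsf L_2).
\]
Indeed, each non-zero entry of this $4\times4$ identity reduces either to
$[X,X^{\mathsf T}]=\sin\gamma\sin2\gamma S$, which follows from \eqref{eq:f},
or to the addition formula for $\cos\gamma(S\pm1)$. On summing over the bonds,
the terms telescope under the trace.
\end{proof}

\subsection{Proof of Theorem \ref{thm:xxz}}
Fix the particle number $N$. The matrix $T$ preserves $N$ and is symmetric,
with non-negative entries. Its diagonal entries are positive, and so are the
entries for a single hop. Hence it is primitive in this sector. The ground
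state of $H_\Delta$ in the sector is simple and positive, so by Lemma
\ref{lem:T} it is the Perron vector of $T$. Thus \eqref{eq:limit} holds with
$T$ in place of $Q$, and sums in place of integrals.

Describe a configuration by heights with $h(x)-h(x-1)=n_x$ and
$h(L)=h(0)+N$. We use the variables $j_x=h(x-1)+h(x)$, so that
$h(x-1)=\lfloor j_x/2\rfloor$ and $h(x)=\lceil j_x/2\rceil$. Identifying the
auxiliary state after site $x$ with $\pm(h'(x)-h(x)-R/2)$, we find
\[
T(n,n')=\sum_{h'}\prod_{x=1}^Lf(j'_x-j_x-R).
\]
Here $h$ is any height function for $n$, and $h'$ runs over all height
functions for $n'$.

A stack of $2M+1$ rows is therefore a network in the variables $j$, with
$d=2$. Within a row the edge functions are the indicators of
$\lceil j_x/2\rceil=\lfloor j_{x+1}/2\rfloor$, where $j_{L+1}=j_1+2N$. These
are admissible. Between rows the edge functions are $f(j'-j-R)$. Their
supports have diameter $2R$, and they are admissible by Lemma \ref{lem:logc}.

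As before, $\sum_xg(x)n_x$ is a constant plus $\sum_x\zeta_xh(x)$, where
$\zeta_x=g(x)-g(x+1)$. Let $\zeta\in\Omega_{x_0}$. To fix $h(x_0)=0$ in the
middle row, we add a vertex $j_*$ pinned to $0$, joined to $j_{x_0}$ by the
indicator of $\lceil j_{x_0}/2\rceil=\lfloor j_*/2\rfloor$. For $x\neq x_0$
the vertex $j_x$ of the middle row carries the function
$k\mapsto\zeta_x\lceil k/2\rceil$.

Proposition \ref{prop:net} shows that the partition function is non-zero if
$R\zeta\in\Omega_{x_0}$. By Hurwitz's theorem the same is true in the limit
$M\to\infty$. Lemma \ref{lem:tube}, applied to the variables $h(x)/R$ with
$h(0)=0$, now gives \eqref{eq:xxzmain}.\qed

\end{document}
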